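# Exact Berry Curvature and Bulk-Boundary Correspondence from Two and Three Steps of Photonic Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Berry curvature of photonic Chern bands has been mapped from adiabatic Hall drift, which is approximate at finite evolution time, and from tomography, which needs access to the internal state of the light. Here we prove that position counts after at most two steps of a quantum walk, with one momentum kick, determine the Berry curvature exactly over the whole Brillouin zone. This holds for every finite-range two-band walk with nonzero Chern number, with a source of unknown pure polarization and a polarization-blind detector. With loss, $N$ photons give an error of order $\Delta^{-3}N^{-1/2}$ at band gap $\Delta$, a rate that no sequential single-photon scheme can improve. For inhomogeneous walks of the form used in experiment, three steps determine the edge spectrum and the net number of chiral modes in each quasienergy gap. Neither step count can be lowered.

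---

Berry curvature describes the local geometry of a Bloch band and deflects wave packets driven through it [1]. This deflection has been used to probe band geometry and topology [2–4], and Chen *et al.* [5] used it to map the curvature of a photonic Chern band over the two-dimensional Brillouin zone (BZ). They also observed chiral propagation along an interface. A second route is tomography of Bloch states or of the evolution operator [6–8]. Its recent forms include orbital polarimetry of six bands [9], integer Chern numbers from heterodyne detection of both sublattices [10], and spectroscopy with a complete set of probe polarizations [11]. However, each route has a cost. Tomography requires control or analysis of the internal state. Hall drift requires slow evolution and has finite resolution: the maps of Ref. [5] use nine lossy steps, average over a fifth of the BZ along the force, and integrate to $-1.09\pm0.03$ and $-1.05\pm0.02$. Moreover, Chern numbers do not fix the number of edge modes in each gap of a driven lattice [12]. That number has been approached by following gap closings [13] or through the area of the micromotion [14].

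Here we show that transport alone gives the curvature and the edge-mode numbers exactly. No band is selected, the force is not weak, and the polarization is neither calibrated, varied nor analyzed. We first prove that two steps are necessary and sufficient for the bulk. We then find the optimal photon cost under loss. Finally, we prove that three steps are necessary and sufficient for the boundary. The results are theoretical, and their proofs are in the Supplemental Material.

We borrow two ideas. Two-mode inputs and intensity detection characterize an optical network up to its output phases when every mode is accessible [15]. An unknown probe can be recovered together with an unknown object, as in self-calibrating tomography and ptychography [16,17]. In our problem the internal modes are hidden at both ends. An ambiguity in the output basis is also unacceptable, because it can change the Chern number.

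A walk is a unitary $U$ on $\ell^2(\mathbb Z^2)\otimes\mathbb C^d$ whose blocks $U_{rn}$ vanish for $|r-n|_\infty>L$. We assume that only $d$ and the bound $L$ are known. The main example has $d=2$ and

$$U=T_x\,C_3\,T_y\,C_2\,T_{xy}\,C_1 . \tag{1}$$

The shifts $T_x,T_y,T_{xy}$ move spin $\sigma=\pm$ by $\sigma e_x/2$, $\sigma e_y/2$ and $\sigma(e_x+e_y)/2$, and the coins $C_j$ are on-site unitaries. Reference [5] realizes this walk, of a type introduced in Ref. [18], with $C_1=C_2=R(\theta_1)$, $C_3=R(\theta_2)$ and $R(\theta)=e^{-i\theta\sigma_y/2}$. We keep one of its four decoupled sublattices and use that sublattice's spacing as the unit, so $L=1$.

The source is a map $S|n\rangle=|n\rangle\otimes|s_n\rangle$, with unknown unit vectors $s_n$. Light enters at one site or at two, with spatial amplitude $\phi$. After the first step, a uniform force pulse applies the kick $K_a=e^{ia\cdot r}$. This is a sudden change of the vector potential, which Ref. [5] ramps slowly. With $\Pi_r$ the projector on site $r$, the data after $t$ steps are

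$$p_t(r|\phi,a)=\|\Pi_r\,U^{t-1}K_a\,U S\phi\|^2 . \tag{2}$$

They do not change under

$$U\to e^{i\gamma}GUG^\dagger,\qquad S\to GS, \tag{3}$$

where $G$ is an on-site unitary. Equation (3) only changes the internal basis and the zero of quasienergy. Bands are thus identified by their dispersion, and calling one of them "lower" is a convention.

We first treat the bulk, where $s_n=s$ and $U_{rn}=U_{r-n}$. The Bloch operator $U(k)=\sum_hU_he^{-ik\cdot h}$ has eigenvalues $\lambda_b=e^{-i\epsilon_b}$ and eigenvectors $u_b$. The displacement during one step is the operator $D_j=iU^\dagger\partial_{k_j}U$. In terms of it, the curvature of a nondegenerate band is

$$\Omega_b(k)=-2\,\mathrm{Im}\sum_{b'\ne b}\frac{\langle u_b|D_x|u_{b'}\rangle\langle u_{b'}|D_y|u_b\rangle}{|\lambda_b-\lambda_{b'}|^2}. \tag{4}$$

At momentum $k$, the first step prepares the polarization $\psi(k)=U(k)s$. After the kick, the second step produces the drift $\langle\psi(k)|D_j(k+a)|\psi(k)\rangle$. A state prepared anywhere in the BZ can therefore probe the walk anywhere else. How well these states serve as probes is measured by

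$$\kappa^2=\min_{\|A\|=1}\int_{\rm BZ}\frac{d^2k}{(2\pi)^2}\,\big|\langle\psi(k)|A|\psi(k)\rangle\big|^2 , \tag{5}$$

where $A$ runs over complex $d\times d$ matrices. We have $\kappa>0$ exactly when the projectors $|\psi(k)\rangle\langle\psi(k)|$ span all matrices. The probes are themselves unknown, but the full distributions (2) determine them too.

**Theorem 1.** *Let $(U,s)$ and $(U',s')$ be homogeneous, with $d$ bands and range at most $L$.*

*(a) Suppose that $\kappa(U,s)\ge\kappa_0>0$, and that the two walks' probabilities $p_1,p_2$ differ by at most $\delta$ on a fixed set of $O(L^4)$ settings. Then some constant unitary $G$ and phase $\gamma$ satisfy*

$$\max_k\|GU'(k)G^\dagger-e^{i\gamma}U(k)\|\le c(d,L,\kappa_0)\,\delta . \tag{6}$$

*(b) For $d=2$, $\kappa>0$ if and only if one step from a single site reaches at least three sites. This holds for every $s$ whenever the bands have nonzero Chern number.*

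*(c) One-step data do not determine even the magnitude of the Chern number.*

At $\delta=0$, Eq. (6) fixes the curvature of every isolated band at every momentum, as well as its quantum metric. The reconstruction needs only linear algebra:

1. The one-step data give the Gram matrix of the vectors $U_hs$. Factoring it gives $\psi(k)$ in some basis.
2. The two-step data are then an injective linear function of the products $U_{h'}^\dagger U_h$. Solving for these gives $\tilde U(k)=U(\mathbf 0)^\dagger U(k)$, where $\mathbf 0$ is the zone center.
3. The solutions $(X,v)$ of $X\psi(k)\equiv\tilde U(k)v$ are exactly the multiples of $(U(\mathbf 0)^\dagger,s)$. Scaling $X$ to be unitary gives $U(k)=X^\dagger\tilde U(k)$ up to a phase.

The settings depend on neither the gap nor the desired resolution. Gaussian packets may replace the two-site inputs, and for $L=1$ the $11\times11$ momentum grid of Ref. [5] is already fine enough for exact reconstruction. Walks with $\kappa>0$ exist for every $d$, although the condition fails if $d$ is too large for the range.

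We then include shot noise and loss. Let each step transmit a photon with a known probability $\eta\in(0,1)$, independent of its state. Let $\Delta$ be the smallest distance, over the BZ, from the eigenvalue of the chosen band to the other eigenvalues. We call a scheme *sequential* if it launches and measures photons one at a time. Such a scheme may use any number of steps, ancillas, known unitary controls and arbitrary measurements, all chosen from earlier outcomes.

**Theorem 2.** *(a) Let $\kappa\ge\kappa_0$, $0<\xi<1$, and $N\ge c\,\Delta^{-2}\log(2/\xi)$. With $N$ launched photons and with probability at least $1-\xi$, the two-step protocol returns the exact Chern number and a curvature $\hat\Omega$ with*

$$\max_k|\hat\Omega(k)-\Omega(k)|\le c\,\Delta^{-3}\sqrt{\log(2/\xi)/N}, \tag{7}$$

*where $c=c(d,L,\kappa_0,\eta)$.*

*(b) Consider the walks (1) with $\theta_1=-\pi/4$, $\theta_2$ near $\pi/2$, and gap at least $\Delta$, for small $\Delta$. Every sequential scheme needs $N\ge c'\Delta^{-2}$ to find their Chern numbers with probability $2/3$. For $N\ge c''\Delta^{-2}$, its curvature error on one of them is at least $c'\Delta^{-3}N^{-1/2}$ with probability at least $1/3$. The positive constants $c',c''$ depend only on $\eta$.*

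The walks in (b) have $\kappa$ bounded away from zero, so the upper and lower bounds match in both $N$ and $\Delta$. On this family, longer evolution and full polarization control can improve only the prefactor.

We further turn to the boundary and let the coins in Eq. (1) depend on position. Consider an interface that is invariant along $y$, with common bulk gaps at quasienergies $0$ and $\pi$. Let $\nu_0$ and $\nu_\pi$ be the net numbers of edge branches crossing these gaps. The bulk Chern numbers fix only $\nu_0-\nu_\pi$ [12]. One more step of transport gives each number.

**Theorem 3.** *Let $U$ have the form (1). Suppose that at every site $C_1$, $C_2$ and $C_1s_n$ have no zero entry and $C_3$ is not diagonal. Suppose also that at some site $C_3$ is not antidiagonal.*

*(a) Any walk with $d=2$, range at most $L$ and a pure source that has the same $p_1,p_2,p_3$ equals $e^{i\gamma}GUG^\dagger$ for an on-site unitary $G$. If both walks and both sources are invariant along $y$, then $G$ can be chosen so too. Three steps therefore determine the whole edge dispersion, up to the zero of quasienergy, and the net number of chiral modes in each gap.*

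*(b) Two steps do not suffice. Two walks and sources obeying these hypotheses have the same $p_1,p_2$ for all $\phi$ and $a$, although one has no edge modes and the other has $|\nu_0-\nu_\pi|=2$.*

The hypotheses cover both interfaces of Ref. [5], which have $\theta_1=\pm\pi/4$, $\theta_2\in\{\pi/5,\pi\}$ and a spin-up source. They also allow coin disorder of any strength. The competing walk in (a) need not have the form (1), so the conclusion does not rest on fitting a model.

In conclusion, two steps of polarization-blind transport determine the Berry curvature of any finite-range two-band Chern walk, with the optimal sequential photon scaling under loss. A third step determines the edge modes of the walks (1) in each gap. We have assumed a pure source, calibrated spatial phases and state-independent loss. We have not optimized the constants or the number of settings, which can exceed that of Ref. [5], and Theorem 3 concerns exact probabilities. Noise bounds at the boundary and an extension to nonunitary walks remain open.

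## Supplemental Material

### A. From position counts to operators

Write $\Psi=US$ and $E_j(r)=U^{\dagger j}\Pi_rU^j$. Then $p_t=\langle\phi|Q(r)|\phi\rangle$, with

$$Q(r)=\Psi^\dagger K_a^\dagger E_{t-1}(r)K_a\Psi .$$

This operator is supported within distance $Lt$ of $r$. By the polarization identity, all its matrix elements follow from the inputs $|n\rangle$, $(|n\rangle+|n'\rangle)/\sqrt2$ and $(|n\rangle+i|n'\rangle)/\sqrt2$ with $0<|n-n'|_\infty\le2Lt$.

We say that an operator has *offset* $m$ if it has the form $M=\sum_r|r-m\rangle\langle r|\otimes M_r$. Then $K_a^\dagger MK_a=e^{ia\cdot m}M$. The operator $E_j(r)$ is a sum of parts $E_j(r)_m$ with offsets $|m|_\infty\le2Lj$. A discrete Fourier transform over a uniform grid of $(4Lj+1)^2$ kicks separates them. Fixed linear combinations of the data therefore give

$$\Psi^\dagger\Pi_r\Psi\qquad\text{and}\qquad\Psi^\dagger E_j(r)_m\Psi, \tag{S1}$$

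with $j=1$ from two steps and $j=2$ from three. For a homogeneous walk we may fix $n=0$, which leaves $O(L^4)$ settings.

For a homogeneous walk one may instead use packets $\phi_n=g_ne^{ik_c\cdot n}$ with known $g_n>0$. Then

$$p_t(r)=\sum_le^{ik_c\cdot l}\sum_ng_ng_{n-l}\,Q(r-n)_{-l,0}.$$

For $t\le2$ we have $|l|_\infty\le4L$, so a uniform grid of at least $8L+1$ momenta per side separates the values of $l$. The remaining convolution is injective on finitely supported functions, because the Fourier transform of its kernel is nonzero near the origin.

We call $\Psi$ *faithful* if $\Psi^\dagger M\Psi=0$ implies $M=0$ for every finitely supported $M$ with a single offset.

### B. Two-step reconstruction

**Lemma 1.** *For a homogeneous walk, $\kappa>0$ implies that $\Psi$ is faithful.*

*Proof.* Put $\hat M(q)=\sum_re^{-iq\cdot r}M_r$. Between plane waves, $\Psi^\dagger M\Psi=0$ reads

$$\langle\psi(k+q)|\hat M(q)|\psi(k)\rangle=0\quad\text{for all }k,q .$$

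Choose $d^2$ momenta $k_i$ whose projectors form a basis of the matrices. By continuity, the operators $|\psi(k_i)\rangle\langle\psi(k_i+q)|$ remain a basis for small $q$. The trigonometric polynomial $\hat M$ thus vanishes near $q=0$, and hence everywhere. ∎

*Proof of Theorem 1(a).* All implied constants depend only on $d,L,\kappa_0$. We may assume that $\delta$ is small, since the left side of Eq. (6) is at most 2.

*(i) The probes.* Let $A$ and $A'$ be the matrices with columns $U_hs$ and $U'_hs'$. The one-step data give $A'^\dagger A'=A^\dagger A+O(\delta)$. For a unit vector $v$, Parseval's identity gives

$$\|A^\dagger v\|^2=\int\frac{d^2k}{(2\pi)^2}|\langle v|\psi\rangle|^2\ge\int\frac{d^2k}{(2\pi)^2}|\langle v|\psi\rangle|^4\ge\kappa_0^2 .$$

So $A$ has a right inverse $A^+$ of norm at most $1/\kappa_0$. The square matrix $B=A'A^+$ satisfies $B^\dagger B=1+O(\delta)$ and $B^\dagger A'=A+O(\delta)$. The unitary polar factor $G$ of $B^\dagger$ therefore obeys $GA'=A+O(\delta)$. Replace $(U',s')$ by $(GU'G^\dagger,Gs')$, so that $\psi'=\psi+O(\delta)$.

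*(ii) The walk up to its output basis.* The two-step data now give

$$\Psi^\dagger\,[E_1'(0)-E_1(0)]_m\,\Psi=O(\delta)\quad\text{for every }m .$$

By Lemma 1, the map $E\mapsto(\Psi^\dagger E_m\Psi)_m$ is injective on the finite-dimensional space of operators supported in $|r|_\infty\le L$. Its least singular value is continuous in $(U,s)$. It is therefore bounded below on the compact set of walks and sources with $\kappa\ge\kappa_0$. Hence $E_1'(0)=E_1(0)+O(\delta)$, which in blocks reads

$$U_{h'}'^\dagger U'_h=U_{h'}^\dagger U_h+O(\delta).$$

Summing over $h'$ gives $U'_h=WU_h+O(\delta)$, with the unitary $W=U'(\mathbf 0)U(\mathbf 0)^\dagger$.

*(iii) The output basis.* From $\psi'=\psi+O(\delta)$ we get $W^\dagger\psi(k)=U(k)s'+O(\delta)$. Taking the inner product with $\psi(k)=U(k)s$ gives

$$\langle\psi(k)|\,\big(W^\dagger-\langle s|s'\rangle\big)\,|\psi(k)\rangle=O(\delta).$$

By Eq. (5), $W^\dagger=\langle s|s'\rangle+O(\delta)$. Since $W$ is unitary, it is within $O(\delta)$ of a phase. ∎

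The same inner product justifies step 3 of the reconstruction. The equation $X\psi\equiv\tilde Uv$ gives $\langle\psi|U(\mathbf 0)X|\psi\rangle\equiv\langle s|v\rangle$. Thus $U(\mathbf 0)X=\langle s|v\rangle$, and then $v=\langle s|v\rangle s$.

For an example with any $d$, take $U(k)=T(k_y)FT(k_x)$, where $T(q)=\mathrm{diag}(e^{-i2^lq})_{l=1}^d$. Let the unitary $F$ and the vector $s$ have no zero entry. The nonzero differences $2^l-2^{l'}$ are distinct. So $\langle\psi|A|\psi\rangle\equiv0$ forces first $A$ and then $A_1=F^\dagger AF$ to be diagonal. The relation $AF=FA_1$ then makes $A$ scalar, and hence zero.

### C. Two bands

*Proof of Theorem 1(b).* Suppose $\kappa=0$. Then $\langle\psi|A|\psi\rangle\equiv0$ for some Hermitian $A\neq0$, which cannot be scalar. In its eigenbasis $f_1,f_2$, both moduli $|\langle f_i|\psi(k)\rangle|$ are constant.

A trigonometric polynomial of constant modulus has at most one term. Otherwise its lexicographically first and last terms would give its squared modulus a nonconstant Fourier component that nothing cancels. Hence at most two of the vectors $U_hs$ are nonzero.

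Conversely, suppose at most two are nonzero. Since $\|\psi(k)\|=1$, they are orthogonal. If $f$ is the unit vector along one of them, $U_hs$, then $A=|f\rangle\langle f|-\|U_hs\|^2$ shows that $\kappa=0$.

It remains to show that $\kappa=0$ forces the Chern number $\mathcal C$ to vanish. Complete $s$ to an orthonormal basis $v_1=s,v_2$. By unitarity, all four entries $\langle f_i|U(k)|v_j\rangle$ have constant modulus, so they equal $c_{ij}e^{-ik\cdot h_{ij}}$. Orthogonality of the columns gives $h_{11}-h_{12}=h_{21}-h_{22}$, where the exponents of vanishing entries are chosen to comply. Up to a scalar phase, $U(k)$ therefore equals

$$V(k)=e^{-i\alpha(k)Z_f}\,V_0\,e^{-i\beta(k)Z_v},\qquad V_0\in SU(2).$$

Here $\alpha,\beta$ are linear functions, and $Z_f,Z_v$ are $\mathrm{diag}(1,-1)$ in the two bases.

If $\alpha$ and $\beta$ are linearly dependent, the band projector $P$ depends on one coordinate only, and $\Omega=0$. Otherwise some shift $q$ has $\alpha(q)=\pi$ and $\beta(q)=0$, so $V(k+q)=-V(k)$. The bands do not touch, so $V\ne\pm1$. The imaginary part of each band's eigenvalue of $V$ thus has a fixed sign on $\mathbb R^2$. It follows that $P(k+q)=1-P(k)$ and $\Omega(k+q)=-\Omega(k)$, so $\mathcal C=0$. ∎

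*Proof of Theorem 1(c).* For any constant unitary $W$, the walks $U$ and $WU$ have the same $p_1$. Take Eq. (1) with $(\theta_1,\theta_2)=(-\pi/4,\pi/5)$, which has $\mathcal C=-1$ [5], and take $W=R(\pi/4)$. Then $WU$ is conjugate, by a constant matrix, to $V=T_xR(\pi/5)T_yR(-\pi/4)T_{xy}$. This walk has determinant one and

$$\tfrac12\mathrm{tr}\,V=\cos\tfrac{\pi}{10}\cos\tfrac{\pi}{8}\cos(k_x+k_y)+\sin\tfrac{\pi}{10}\sin\tfrac{\pi}{8}\cos k_x .$$

The modulus is at most $\cos(\pi/40)<1$, so $V$ is gapped. Also $V(k+\pi e_x)=-\sigma_zV(k)\sigma_z$. This shift exchanges the bands and reverses $\Omega$, so $\mathcal C=0$. ∎

### D. Photon cost

*Proof of Theorem 2(a).* Divide the photons equally among the settings, and divide the observed frequencies by $\eta^t$. The number of setting-site pairs depends only on $L$. By Hoeffding's inequality and a union bound, with probability at least $1-\xi$ every probability is estimated within $\delta=O(\sqrt{\log(2/\xi)/N})$.

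Choose a homogeneous walk $\hat U$ and a source that minimize the largest deviation from these estimates. Their probabilities are within $2\delta$ of the true ones. After a transformation (3), Theorem 1 gives $\hat U-U=O(\delta)$. The same bound holds for first derivatives, since the degree is at most $L$.

Write the band projector as $P=(2\pi i)^{-1}\oint(z-U)^{-1}dz$, on a circle of radius $\Delta/2$ about its eigenvalue. Define $\hat P$ from $\hat U$ on the same circle. The assumption on $N$ makes $\delta/\Delta$ small. Both resolvents are then $O(1/\Delta)$ on the circle, and they differ by $O(\delta/\Delta^2)$. Differentiating under the integral gives

$$\hat P-P=O(\delta/\Delta),\qquad\partial P,\ \partial\hat P=O(1/\Delta),\qquad\partial\hat P-\partial P=O(\delta/\Delta^2).$$

Inserting these in $\Omega=i\,\mathrm{tr}\,P[\partial_xP,\partial_yP]$ gives Eq. (7). Since $\|\hat P-P\|<1$ everywhere, the two line bundles are isomorphic and have equal Chern numbers. ∎

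*Proof of Theorem 2(b).* The dispersion of the homogeneous walk of Ref. [5] is

$$\cos\epsilon=\cos\tfrac{\theta_2}{2}\Big[\cos^2\tfrac{\theta_1}{2}\cos(k_x+k_y)-\sin^2\tfrac{\theta_1}{2}\Big]-\tfrac12\sin\tfrac{\theta_2}{2}\sin\theta_1\,(\cos k_x+\cos k_y).$$

Set $\theta_1=-\pi/4$ and $\theta_2=\pi/2+2\mu$, with $\mu$ small. The $k$-dependent cosines have positive coefficients, so the maximum is $\cos\mu$, attained only at $k=\mathbf 0$. At $\mu=0$, with $u=\cos\frac{k_x+k_y}{2}$, we have

$$\cos\epsilon\ge-1/\sqrt2+u^2-|u|/2>-0.8 .$$

The gap is therefore $2|\sin\mu|$ for small $\mu$. At $\mu=0$ a spin-up source reaches at least three sites, so by continuity $\kappa$ is bounded below on this family.

At the zone center $U=e^{-i\mu\sigma_y}$. With $\Sigma(\alpha)=\sigma_z\cos\alpha-\sigma_x\sin\alpha$, the drift operators there are

$$D_x=\tfrac12[\Sigma(2\mu)+\Sigma(\theta_1)],\qquad D_y=\tfrac12[\Sigma(2\theta_1)+\Sigma(\theta_1)].$$

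Equation (4) gives

$$|\Omega(\mathbf 0)|=\frac{\cos2\mu+\sin(2\mu+\pi/4)+1/\sqrt2}{8\sin^2\mu}. \tag{S2}$$

The numerator equals $1+\sqrt2$ at $\mu=0$. The gap thus closes in a single nondegenerate Dirac cone with mass $\mu$, and the Chern numbers at $\pm\mu$ differ by one. Also, the derivative of Eq. (S2) has magnitude at least a constant times $|\mu|^{-3}$.

Now compare two values $\mu,\mu'$. Since $\|U_\mu-U_{\mu'}\|\le|\mu-\mu'|$, the states of a photon surviving $t$ steps differ in norm by at most $t|\mu-\mu'|$, whatever the controls. Loss events have the same distribution for both values. The Bhattacharyya overlap $\sum\sqrt{pp'}$ of one photon's outcomes is therefore at least

$$1-\eta^t+\eta^t\big[1-\tfrac12t^2(\mu-\mu')^2\big]\ge1-\tfrac12b_\eta(\mu-\mu')^2,\qquad b_\eta=\max_tt^2\eta^t<\infty .$$

This holds conditionally on any earlier outcomes. The overlap for $N$ photons is thus at least $1-\frac12Nb_\eta(\mu-\mu')^2$. Total variation distance is at most $\sqrt{2(1-\text{overlap})}$, so

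$$\mathrm{TV}\le\sqrt{Nb_\eta}\,|\mu-\mu'| .$$

Choose $\mu>0$ with $2\sin\mu=\Delta$. Distinguishing $\mu$ from $-\mu$ with probability $2/3$ requires $\mathrm{TV}\ge1/3$, and hence $N\ge1/(36b_\eta\mu^2)$.

For the curvature, take $\mu'=\mu+1/(4\sqrt{Nb_\eta})$, which is at most $2\mu$ when $N\ge c''\Delta^{-2}$. Then $\mathrm{TV}\le1/4$, so any test errs with probability at least $3/8$ on one of the two walks. Their values of Eq. (S2) differ by at least a constant times $\Delta^{-3}N^{-1/2}$. An estimate with less than half that error would distinguish them. ∎

### E. Boundary and disorder

A path through Eq. (1) is labeled by its spins $(\sigma_1,\sigma_2,\sigma_3)$ during $T_{xy}$, $T_y$ and $T_x$. Its displacement is $\frac12(\sigma_1+\sigma_3,\ \sigma_1+\sigma_2)$.

**Lemma 2.** *Under the hypotheses of Theorem 3, $\Psi$ is faithful.*

*Proof.* Let $M$ have finite support and offset $m$, with $\Psi^\dagger M\Psi=0$. Conjugation by a coin preserves the offset. Conjugation by the shift along $e\in\{e_x,e_y,e_x+e_y\}$ changes the offset of the spin entry $(\sigma',\sigma)$ by $\tau e$, where $\tau=(\sigma'-\sigma)/2$. The total change is $(\tau_1+\tau_3,\ \tau_1+\tau_2)$. Each offset of $\Psi^\dagger M\Psi$ must vanish separately.

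The change $\pm(2,0)$ arises only from $\tau_1=\tau_3=-\tau_2=\pm1$. Each matrix element at that offset is one off-diagonal entry of one block $M_r$, multiplied by off-diagonal entries of $C_3$ and $C_2$ and by components of $C_1s_n$. These factors are nonzero, so $M$ is diagonal in spin.

It follows that $M^{(2)}=C_3^\dagger T_x^\dagger MT_xC_3$ has offset $m$, and only $\tau_3=0$ remains. The change $\pm(1,2)$ now arises only from $\tau_1=\tau_2=\pm1$, again with nonzero factors. So $M^{(2)}$ is diagonal in spin.

In turn, $M^{(1)}=C_2^\dagger T_y^\dagger M^{(2)}T_yC_2$ has offset $m$. The changes $\pm(1,1)$ show that it too is diagonal in spin.

Each block $M^{(1)}_p$ has the form $C_2(p-m)^\dagger\Lambda\,C_2(p)$ with $\Lambda$ diagonal. If $\Lambda$ had rank one, this block would have no zero entry and could not be diagonal. Every nonzero block of $M^{(1)}$ therefore has two nonzero diagonal entries.

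Suppose $M^{(1)}\ne0$, and choose $p$ in its support with $p_x+p_y$ largest. Consider the offset-$m$ element of $\Psi^\dagger M\Psi$ in the column of the source site $p+(\frac12,\frac12)$. It combines the $(+,+)$ entry of $M^{(1)}_{p+(1,1)}$ and the $(-,-)$ entry of $M^{(1)}_p$, with nonzero coefficients. The first entry vanishes and the second does not, which is a contradiction. Hence $M^{(1)}=0$, and so $M=0$. ∎

*Proof of Theorem 3(a).* Let $(U',S')$ have the same data. The maps $\Pi_r\Psi$ and $\Pi_r\Psi'$ into $\mathbb C^2$ have the same Gram operator, so they differ by a unitary $G_r$. If both systems are invariant along $y$, one choice serves a whole column. After this change of basis, $\Psi'=\Psi$.

Equation (S1) and Lemma 2 now give $E'_j(r)=E_j(r)$ for $j=1,2$. So $W=U'U^\dagger$ and $U'^2U^{\dagger2}=WUWU^\dagger$ commute with every $\Pi_r$. Hence $W$ and $Y=UWU^\dagger$ are on-site. The relations $UW=YU$ and $\Psi'=\Psi$ become

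$$U_{rn}W_n=Y_rU_{rn}, \tag{S3}$$

$$W_r^\dagger U_{rn}s_n=U_{rn}s'_n . \tag{S4}$$

Each of the following hops has a single path, so its block is $U_{rn}=c\,|\sigma_3\rangle\langle\sigma_1|C_1(n)$.

| $r-n$ | $(\sigma_1,\sigma_2,\sigma_3)$ | $c\neq0$ |
|---|---|---|
| $(1,0)$ | $(+,-,+)$ | for all $n$ |
| $(0,1)$ | $(+,+,-)$ | for all $n$ |
| $(0,-1)$ | $(-,-,+)$ | for all $n$ |
| $(1,1)$ | $(+,+,+)$ | for some $n$ |

For the hop $(1,0)$, Eq. (S3) shows that $C_1(n)^\dagger|+\rangle$ is an eigenvector of $W_n$. Equation (S4) shows that $|+\rangle$ is an eigenvector of every $W_r$. These two vectors are neither parallel nor orthogonal, because $C_1$ has no zero entry. Each unitary $W_n$ is therefore a scalar $w_n$.

Apply Eq. (S3) to the hops $(1,0)$ and $(0,-1)$ into one site $r$. This gives $Y_r|+\rangle=w_{r-e_x}|+\rangle=w_{r+e_y}|+\rangle$, so $w$ is invariant along $(1,1)$.

For any nonzero hop in the table that leaves $n$ with $\sigma_1=+$, Eq. (S4) gives

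$$\bar w_r=\langle+|C_1(n)|s'_n\rangle\big/\langle+|C_1(n)|s_n\rangle .$$

Thus $w_{n+e_x}=w_{n+e_y}$, and $w$ is constant on each checkerboard sublattice. At a site $n$ where the hop $(1,1)$ is nonzero, we also get $w_{n+(1,1)}=w_{n+e_x}$, which equates the two constants. Hence $U'=wU$. ∎

*Proof of Theorem 3(b).* Let $U$ be the homogeneous walk with $(\theta_1,\theta_2)=(-\pi/4,\pi/5)$ and a spin-up source. It has $\mathcal C=-1$ and no states in its gaps. Obtain $U'$ by reversing the sign of $C_3$ for $x>0$.

Let $Z$ be this sign, viewed as an operator on the intermediate sites. It depends only on $x$, so it commutes with $C_3$, $T_y$ and $C_2$. Therefore

$$U'=WU=U\tilde W,\qquad W=T_xZT_x^\dagger,\qquad\tilde W=C_1^\dagger T_{xy}^\dagger ZT_{xy}C_1 ,$$

with $W$ and $\tilde W$ on-site. Take $S'=\tilde W^\dagger S$. This changes only the signs of components of $C_1s_n$, so the hypotheses still hold. Then $U'S'=US$ and $U'K_aU'S'=WUK_aUS$, so $p_1$ and $p_2$ coincide for all $\phi$ and $a$.

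To count the edge modes, we use the bulk-interface theorem [19]. It states that a finite-range Hermitian interface between two bulks gapped at zero has a net number of branches crossing zero equal, up to an orientation sign, to the difference of the Chern numbers of their negative-energy bands.

Apply it to $H'=i(U'-U'^\dagger)/2$, whose eigenvalues are $\sin\epsilon$. Far to the left $U'=U$, and far to the right $U'=-U$. The negative-energy bands thus have Chern numbers $-1$ and $+1$. The zeros of $\sin\epsilon$ lie at $0$ and $\pi$, with opposite slopes. Hence $|\nu_0-\nu_\pi|=2$. ∎
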